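\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Kon}[2]{\overline{\mathcal M}_{0,0}(\mathbb P^{#1},#2)}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\PEff}{\overline{\mathrm{Eff}}}

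\title{Irrational effective cones for the moduli space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pseudoeffective cone of $\Kon{r}{d}$ is not rational polyhedral for a set of $r$ of positive density, beginning with $r=52$, and for $d$ in an arithmetic progression depending on $r$. The proof uses syzygies to contract the space of rational curves onto the universal blow-up of the plane, where Nagata's inequality gives an irrational threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori's program for a moduli space begins with its cone of effective divisors. One hopes to find finitely many divisors that span the cone, and then to divide it into chambers that correspond to birational models. This paper shows that for the Kontsevich space $\Kon{r}{d}$ such a finite set of divisors need not exist.

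For $d,r\geq 2$, the rational Picard group of $\Kon{r}{d}$ is spanned by the incidence class and the boundary classes $\Delta_{k,d-k}$, cf.\ \cite{P}. Let $\PEff_{d,r}$ be the closure of the effective cone. Coskun, Harris and Starr \cite{CHS} proved that for $r\geq d$ it is the simplicial cone spanned by the boundary and the divisor of degenerate maps. Chen \cite{C} carried out Mori's program for $d=r=3$. Chen and Coskun \cite{CC} computed $\PEff_{4,2}$ and $\PEff_{4,3}$, left the general case $d>r$ open, and asked whether $\Kon{d}{d}$ is a Mori dream space. Massarenti \cite{Ma} has shown that $\Kon{r}{4}$ is one for all $r$. In all of these cases the cone is rational polyhedral. Our main result is that this fails in general.

\begin{theorem}\label{main}
\

(i) If $d\equiv 616850721 \pmod{823919616}$, then $\PEff_{d,52}$ is not rational polyhedral.

(ii) Let $r\geq 54$, and suppose that $r+1$ is prime to $2\cdot3\cdot13\cdot23\cdot53$. Then $\PEff_{d,r}$ is not rational polyhedral for all $d$ in an infinite arithmetic progression.
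\end{theorem}

As a by-product, the question of Chen and Coskun has a negative answer.

\begin{corollary}\label{MDS}
For $d$ as in Theorem~\ref{main} (i) and every $r\geq 52$, in particular for $r=d$, the space $\Kon{r}{d}$ is not a Mori dream space.
\end{corollary}

The numbers come from solving a system of congruences and are not meant to be optimal. The irrationality comes from Nagata's conjecture \cite{N}, which was recently proved by OpenAI \cite{O}; see \cite{T} for an exposition. We use it in the following form.

\begin{theorem}[\cite{O}]\label{Nagata}
A plane curve of degree $\delta>0$ with multiplicities $m_1,\dots,m_a$ at $a\geq 10$ very general points satisfies $\sum m_j<\delta\sqrt a$.
\end{theorem}

Non-polyhedral effective cones are known for $\overline{\mathcal M}_{0,n}$ by work of Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} and of Mullane \cite{Mu}. As in \cite{CT} and \cite{CLTU}, we reduce to a surface by a chain of contractions. Those arguments use the marked points, and here there are none, so we have to produce points from the map itself.

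The basic contraction replaces a map by its syzygies of lowest degree. It is closely related to the description of effective divisors on spaces of maps to Grassmannians in \cite{CS} and \cite{J}. The main new ingredient is a contraction that turns one map into two independent maps from the same curve (Proposition~\ref{split}). Comparing the two maps gives a configuration of points on the Hirzebruch surface $\mathbb F_1$. After contracting the negative section, we regard its image as a moving point on the blow-up of $\PP^2$ at the configuration. This last step is a version of the construction of Nagata \cite{N} and Mukai \cite{Mk}.

In section 2, we set up a property of effective cones that descends along contractions, and collect facts about bundles on rational curves. In section 3, we construct the two contractions given by syzygies. In section 4, we pass from a pair of maps to points on $\mathbb F_1$. In section 5, we apply Theorem~\ref{Nagata} and finish the proofs. The ground field is $\mathbb C$. Our stacks are smooth, irreducible and of finite type. An open substack is \emph{big} if its complement has codimension at least two.

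\section{Cones and bundles}

For a stack $\cX$, let $\Eff(\cX)\subset\Pic(\cX)_\QQ$ be the cone spanned by line bundles with a nonzero section. Let $\Psh(\cX)$ be the cone spanned by line bundles that carry a singular Hermitian metric whose local weights, on smooth charts, are plurisubharmonic (psh) and not identically $-\infty$.

\begin{definition}
The stack $\cX$ is \emph{polyhedral} if for every linear map $\lambda:\QQ^s\to\Pic(\cX)_\QQ$ there is a finitely generated cone $\mathcal E\subset\QQ^s$ with
$$\lambda^{-1}\Eff(\cX)\subset\mathcal E\subset\lambda^{-1}\Psh(\cX).$$
A morphism $\cX\to\cY$ is a \emph{contraction} if its image contains a big open substack, its general fiber is irreducible, and the tangent space to that fiber at a general point is spanned by tangent vectors to complete curves in the fiber.
\end{definition}

Pseudoeffective classes on a projective variety carry metrics with psh weights, cf.\ \cite{D}. Hence the stack $\Kon{r}{d}$ is polyhedral if $\PEff_{d,r}$ is rational polyhedral.

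\begin{lemma}\label{descent}
(i) A nonempty open substack of a polyhedral stack is polyhedral.

(ii) A stack with a polyhedral big open substack is polyhedral.

(iii) If $\phi:\cX\to\cY$ is a contraction and $\cX$ is polyhedral, then so is $\cY$.
\end{lemma}

\begin{proof}
For (i), lift $\lambda$ to the larger stack and add one coordinate for each deleted divisor. Sections extend with poles and metrics restrict, so the projection of the resulting cone has the required property. Part (ii) holds because line bundles and psh functions extend across codimension two.

For (iii), it suffices to show that $\phi^*L\in\Psh(\cX)$ implies $L\in\Psh(\cY)$. Work over a chart $Y$ of $\cY$ on which $L$ is trivial. The weight of the metric is then a psh function $\psi$ on $\cX\times_{\cY}Y$, so it is constant on complete curves in the fibers. The curves in the definition of a contraction can be chosen in finitely many algebraic families. Near a general point they are the trajectories of holomorphic vector fields that span the relative tangent bundle. Since the general fiber is irreducible, $\psi=\psi'\circ\phi$ for a psh function $\psi'$ on a dense Zariski open subset of $Y$. A general point of any divisor in $Y$ lies in the image of $\phi$, and $\phi$ is flat, hence open, over it. So $\psi'$ is bounded above near that point. Therefore $\psi'$ extends to a psh function on $Y$. These functions glue to a metric on $L$.
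\end{proof}

From now on a \emph{curve} is either $\PP^1$ or a union of two copies of $\PP^1$ meeting at a node. In the second case one component $E$ is distinguished and is called the \emph{tail}. The \emph{type} of a vector bundle is its degree on $E$. Bundles on these curves are sums of line bundles. A line bundle has $H^1=0$ if and only if its total degree and its degrees on the components are all at least $-1$.

A bundle $V$ is \emph{rigid} if $H^1(\End V)=0$. For each rank, degree and type there is exactly one rigid bundle, and it is the general one. We call a rigid bundle \emph{semistable of slope $e$} if all its summands have degree $e$. Their types then differ by at most one. We will use three standard facts.

\smallskip
\noindent\textbf{(A) The filtration.} A rigid bundle $V$ with $\rho$ summands of degree $e+1$ and $b$ summands of degree $e$ sits in a sequence
$$0\to V^+\to V\to V^-\to 0,$$
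where $V^+$ and $V^-$ are semistable of slopes $e+1$ and $e$. If $V$ has type $(\rho+b)i+s$ with $0\leq s<\rho+b$, then $V^+$ has type $\rho i+\min(s,\rho)$. We have $\Hom(V^+,V^-)=\Ext^1(V^+,V^-)=0$, so the sequence is canonical and exists in families. Conversely, every extension of $V^-$ by $V^+$ splits and is rigid.

\smallskip
\noindent\textbf{(B) General bundles.} The stack of subbundles $K\subset W\otimes\OO$ of a trivial bundle maps smoothly to the stack of bundles, both by $K$ and by the quotient. So both are rigid at a general point of each type. On $\PP^1$, the locus where one of them is isomorphic to a given $V$ is empty or has codimension $h^1(\End V)$. This number is one only if the slope of $V$ is an integer $e$ and $V\cong\OO(e+1)\oplus\OO(e)^{\oplus *}\oplus\OO(e-1)$. Similarly, if $K$ and $Q$ are rigid on $\PP^1$ and $H^1(K^*\otimes Q)=0$, then a general extension of $Q$ by $K$ is rigid.

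\smallskip
\noindent\textbf{(C) Simple degenerations.} An injection of sheaves $K\to V$ between bundles on $\PP^1$ of different ranks is a \emph{simple degeneration} if the torsion of its cokernel has length one. Suppose that in a family the degeneracy scheme is smooth of codimension two in the total space. After blowing it up, the saturation of $K$ is a subbundle of type $-1$ in the pull-back of $V$. Contracting the tail and pushing forward reverses the construction. We use this to identify simple degenerations with nodal objects, and dually for maps $V\to Q$. If the ranks differ by one and all summands of $K^*\otimes V$ have degree at least three, then the simple degenerations form an irreducible divisor in $\Hom(K,V)$. Together with the bundle injections they form a big open subset. Indeed, dropping rank at a given point is a condition of codimension two, and the first jets at any two points can be prescribed.

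\smallskip
Throughout, the degrees are large compared with the ranks and types, so that the positivity required in (C) holds. This will be evident for the degrees chosen in section 4.

\begin{lemma}\label{pencil}
Let $0\to K\to V\to\OO(e)^{\rho}\to0$ be a general extension on $\PP^1$, with $K$ rigid and $e$ large compared with the slope of $K$. Then $\Hom(K,V)$ is spanned by pencils through the given inclusion with the following property. Each member is a bundle injection or a simple degeneration, and after the blow-up in (C) all the quotients are semistable. At the degenerate points, the kernels avoid any given finite set of proper subbundles of $K$.
\end{lemma}

\begin{proof}
Let $V'\subset V$ be the preimage of a general summand $\OO(e)$. It is rigid by (B), so (C) applies to a general pencil in $\Hom(K,V')$ through the inclusion. Each quotient of $V$ is then an extension of $\OO(e)^{\rho-1}$ by a line bundle of degree $e$, which has type one if the curve is nodal. Such an extension is semistable. The kernel of a general simple degeneration is a general line in a fiber of $K$. Finally, the spaces $\Hom(K,V')$ span $\Hom(K,V)$, because $H^1(\End K)=0$.
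\end{proof}

\section{Syzygies}

Let $W$ be a vector space of dimension $N$. Let $\cM_N(\rho,e)$ be the stack of curves with a quotient $W\otimes\OO\to Q$ that is semistable of rank $\rho$ and slope $e$. We always specify a finite list of \emph{types}, and allow a nodal curve only if the type of $Q$ is in the list. Each type gives an irreducible divisor. For example, $\cM_{r+1}(1,d)$ is open in $\Kon{r}{d}$, and type $k$ is an open part of $\Delta_{k,d-k}$.

Put $\cG_N(d)=[\cM_N(1,d)/PGL_N]$. For two such stacks, $\cX\times_C\cY$ parameterizes pairs of objects on the same curve. Its types are pairs of integers, one of which may be zero. All our constructions are equivariant, so the results remain true after dividing by $PGL(W)$.

In each of the following propositions, a few types are used up to supply complete curves in the fibers of a contraction, and the other types are passed to the target.

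\begin{proposition}\label{syz}
Suppose that $\rho e=(N-\rho)e'+b$ with $0<b<N-\rho$. Put $\rho'=N-\rho-b$, and suppose that $N-\rho'$ does not divide $\rho'e'$. For $k=(N-\rho)i+s$ with $0\leq s<N-\rho$, put
$$k'=\rho'i+\max(0,s-b).$$
If $\cM_N(\rho,e)$ is polyhedral with type $1$ and further types $k$, then $\cM_N(\rho',e')$ is polyhedral with the corresponding types $k'$. The same holds in the presence of a second factor, with $1,k,k'$ replaced by $(1,0),(k,l),(k',l)$.
\end{proposition}

\begin{proof}
Restrict to the open substack where the kernel $K$ of $W\otimes\OO\to Q$ is rigid. The dual of $K^+\subset W\otimes\OO$ is an object of $\cM_N(\rho',e')$, of type $k'$ by (A). For type $1$ we have $k'=0$, and we contract the tail. We claim that this morphism is a contraction.

Put $V=(W\otimes\OO)/K^+$. The remaining datum is an inclusion $K^-\to V$ with semistable quotient. Since $\Ext^1(K^-,V)=0$, the morphism is smooth away from type $1$. So its image contains a general point of each type $k'$, and a general point with smooth domain. The fiber depends only on the isomorphism class of $V$. Hence the image contains every point with smooth domain and rigid $V$. By (B), it contains a big open substack. The general fiber has a dense open subset that is open in a Grassmannian, and Lemma~\ref{pencil} gives the complete curves. Their nodal members have type $1$. A second factor is simply carried along.
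\end{proof}

If we apply this construction twice with $b=1$, we can retain more than the second syzygies.

\begin{proposition}\label{split}
Let $5\leq q\leq N-2$, and suppose that
$$qF=(N-q)e+1,\qquad (N-q-1)e=(q+1)f+1,\qquad n=F-f-1.$$
For $k\geq 2$, put
$$j=k-\Big\lceil\frac{k}{N-q}\Big\rceil,\qquad v=\Big\lceil\frac{j}{q+1}\Big\rceil,\qquad l=\Big\lfloor\frac kq\Big\rfloor-v,\qquad s=k-q\Big\lfloor\frac kq\Big\rfloor.$$
Call $k$ admissible if $l\geq-1$ and either $s=0$ or $l+s<q$. If $\cM_N(q,F)$ is polyhedral with types $1,2$ and further admissible types $k$, then
$$\cM_N(q,f)\times_C\cG_q(n)$$
is polyhedral with the corresponding types $(j-v,\max(l,0))$.
\end{proposition}

\begin{proof}
\emph{Step 1: the morphism.} At a general point of type $k$, the kernel $K$ of $W\otimes\OO\to Q$ is rigid, $K^-$ is a line bundle, and $K^+$ has type $-j$. The bundle $V=(W\otimes\OO)/K^+$ is rigid of rank $q+1$. Here $V^+$ is a line bundle of degree $f+1$ and type $v$, and $V^-$ has slope $f$ and type $j-v$.

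Let $\cZ$ be the stack of triples $(K^+\subset W\otimes\OO,\ Q,\ \phi:V\to Q)$ with these invariants, where $K^+$, $V$ and $Q$ are rigid and $\phi$ is arbitrary. We allow all the given types except $1$. Since $l\geq -1$, we have $\Ext^1(V,Q)=0$, so $\cZ$ is smooth. By (A) and (C), a big open substack of $\cZ$ is isomorphic to an open substack of $\cM_N(q,F)$, with the simple degenerations of $\phi$ corresponding to type $1$. So $\cZ$ is polyhedral.

The quotient $V^-$ is an object of $\cM_N(q,f)$. On a smooth curve, the restriction $\gamma:V^+\to Q$ of $\phi$ is a $q$-tuple of forms of degree $n$, defined up to $GL_q$. To extend this to a nodal curve, choose locally on the base a line bundle $\Lambda$ of degree $F$ and type $\lfloor k/q\rfloor$. Locally $Q\cong\Lambda^{q-s}\oplus\Lambda(-E)^s$, and the spaces $\Hom(Q,\Lambda)$ form a vector bundle of rank $q$. Composing with $\gamma$ gives a $q$-tuple of sections of $L=\Lambda\otimes(V^+)^{-1}$, which has type $l$. If $l=-1$, these sections vanish along $E$, and we regard them as sections of $L(-E)$.

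Where the $q$-tuple has no base point, we obtain a morphism from an open substack of $\cZ$ to $\cM_N(q,f)\times_C\cG_q(n)$. Type $2$ goes to $(0,0)$, and there we contract the tail.

\emph{Step 2: the image.} Put $m=e+f+1$, so that $q(n+1)=m+1$. Given $W\otimes\OO\to V^-$ on $\PP^1$, let $P$ be its kernel. Then $P(e)$ has degree $m$, so by (B) it is globally generated outside codimension two. A general map $\OO(-e)^{N-q-1}\to P$ is then a bundle injection, and gives a choice of $K^+$. As $V$ splits, $\gamma$ is arbitrary.

For a nodal type, a general $V^-$ occurs by the smoothness in the proof of Proposition~\ref{syz}, and again $\gamma$ is arbitrary. If $s=0$ or $l=-1$, we get an arbitrary $q$-tuple. Otherwise we get an arbitrary $q$-tuple whose last $s$ entries vanish on the tail. Every $q$-tuple has this form up to $GL_q$, since $h^0(L|_E)=l+1\leq q-s$. So the image contains a big open substack.

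\emph{Step 3: curves in the fibers.} Fix a general point $(W\otimes\OO\to V^-,\gamma)$ of the target. The fiber is birational to the projectivization of the vector space
$$\mathbb H=\{(\pi,\phi)\in\Hom(P,V^+)\oplus\Hom(W\otimes\OO,Q)\ :\ \phi|_P=\gamma\pi\},$$
where $K^+=\ker\pi$. Let $(\pi^0,\phi^0)$ be a general element. Let $P'$ be the quotient of $P$ by a general summand of $\ker\pi^0$ of corank one. By (B) it is a rigid bundle of rank two. On it $\pi^0=(u_1,u_2)$, where $u_1u_2$ has $m$ distinct roots and the degrees of $u_1$ and $u_2$ differ by at most one. A general pencil $\pi_t=\pi^0+t\pi^1$ in $\Hom(P',V^+)$ has $m$ simple zeros $(p_i,t_i)$, with distinct $t_i$.

Suppose that $(\pi^1,\phi^1)\in\mathbb H$ satisfies
\begin{equation}\label{corank}
(\phi^0+t_i\phi^1)(p_i)\ \text{ has rank }q-2\qquad\text{for } i=1,\dots,m.
\end{equation}
Blow up the points $(p_i,t_i)$. Replace $V^+$ by the image of $\pi_t$. Replace $Q$ by the kernel of its map to the two-dimensional cokernels in \eqref{corank}, supported on the exceptional curves. Then $\phi^0+t\phi^1$ factors through the new $Q$. The kernel of $\pi_t$ is semistable on every fiber, as in Lemma~\ref{pencil}. We obtain a complete curve in the fiber whose nodal members have type $2$.

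The spaces $\Hom(P',V^+)$ span $\Hom(P,V^+)$. For given $\pi^1$, the maps $\phi^1$ with $\phi^1|_P=\gamma\pi^1$ form a coset of $\Hom(V^-,Q)$, the space of $q\times q$ matrices of forms of degree $n+1$. So it remains to show that the solutions of \eqref{corank} affinely span this coset.

\emph{Step 4: solving \eqref{corank}.} Fix $P'$ and $\pi^0$, and let $(\pi^1,\gamma,\phi^0)$ vary in the vector space defined by $\phi^0|_P=\gamma\pi^0$. The desired property is constructible, so it is enough to verify it on a nonempty Euclidean open set. We linearize at a degenerate solution, a device borrowed from the theory of pole placement \cite{W}.

Take $\gamma=0$, $\pi^1=(u_1,-u_2)$, and $\phi^0=(\mu_1,\dots,\mu_q)$ a general element of $\Hom(V^-,Q)$, with columns $\mu_1,\dots,\mu_q$. The zeros of $\pi_t$ are still simple. They are the roots of $u_1$ at $t=1$ and the roots of $u_2$ at $t=-1$. Put
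$$\phi^1=(-\mu_1,-\mu_2,\mu_3,\mu_4,0,\dots,0).$$
Then $\phi^0+\phi^1=(0,0,2\mu_3,2\mu_4,\mu_5,\dots,\mu_q)$ has rank $q-2$ everywhere. Its cokernel $\mathcal C$, as a quotient of $\OO(n+1)^q$, is a rigid bundle of rank two and degree $m+1$, and $H^0(\OO(n+1)^q)\to H^0(\mathcal C)$ is onto. The values of a section of $\mathcal C$ can be prescribed at any $\lfloor(m+1)/2\rfloor+1$ points, in particular at the roots of $u_1$. The same holds at $t=-1$, where the third and fourth columns vanish.

For all nearby parameters, the maps in \eqref{corank} factor through $V^-|_{p_i}$, because $\pi_{t_i}(p_i)=0$. The normal space to the square matrices of corank two is $\Hom(\ker,\operatorname{coker})$. By the previous paragraph, the first two columns of $\phi^1$ surject onto the sum of these normal spaces at $t=1$, and do not affect those at $t=-1$. The next two columns do the opposite. So \eqref{corank} is transverse at $\phi^1$, and the tangent space to its solution set contains all matrices whose first four columns vanish.

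Choosing four other columns gives other transverse solutions for the same parameters. Since $q\geq5$, their tangent spaces together span $\Hom(V^-,Q)$. By the implicit function theorem, the solutions and this spanning property persist for all nearby parameters. So the morphism is a contraction.
\end{proof}

\section{Pairs of maps}

Fix an integer $w\geq0$ and put
\begin{align*}
g_1&=29715+39690w, & g_2&=284743+380328w,\\
e&=1805165+2411136w, & f&=10154053+13562640w,\\
F&=11862513+15844608w, & d&=616850721+823919616w.
\end{align*}
Let $N_1=53$, $N_2=7$ and $d_i=(N_i-1)g_i+1$. Then
\begin{gather*}
d=52F+45,\qquad 7F=46e+1,\qquad 45e=8f+1,\\
7f=46d_1+45,\qquad d_2=F-f-1.
\end{gather*}
The integers $\nu_i=N_ig_i+2$ are odd, and $\nu_1+\nu_2=3\alpha+2$ with $\alpha=1189366+1588622w$. Finally, put
$$a=\alpha-\frac{\nu_2+1}{2}=192764+257474w.$$
Since $a\equiv5\pmod 7$, it is not a square.

We apply Proposition~\ref{split} with $N=53$, $q=7$ and the following admissible types.
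$$
\begin{array}{c|ccccccccc}
k&3&55&49&56&109&98&210&280&917\\ \hline
j&2&53&47&54&106&95&205&273&897\\
v&1&7&6&7&14&12&26&35&113\\
j-v&1&46&41&47&92&83&179&238&784\\
\lfloor (j-v)/46\rfloor&0&1&0&1&2&1&3&5&17\\
l&-1&0&1&1&1&2&4&5&18
\end{array}
$$
Proposition~\ref{syz} passes from $\cM_{53}(1,d)$ to $\cM_{53}(7,F)$, and every positive integer occurs as a type $k'$. Fix a finite list $I$ that consists of $1$ and of a preimage of each of $1$, $2$ and the nine types in the table. The same proposition passes from $\cM_{53}(7,f)$ to $\cM_{53}(1,d_1)$, with $k'=\lfloor k/46\rfloor$. This uses up the first column of the table. We have proved the following.

\begin{proposition}\label{pair}
If $\cM_{53}(1,d)$ is polyhedral with types $I$, then
$$\cX=\cM_{53}(1,d_1)\times_C\cG_7(d_2)$$
is polyhedral with types
$$(k_1,k_2)=(1,0),\ (0,1),\ (1,1),\ (2,1),\ (1,2),\ (3,4),\ (5,5),\ (17,18).$$
\end{proposition}

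Write the two maps as nowhere vanishing sections $s_i$ of $W_i\otimes L_i$. If $R_i=(W_i\otimes L_i)/s_i$ is rigid, then $R_i^+$ is a line bundle. Let $V_i\subset W_i\otimes L_i$ be its preimage. It has rank two, degree $\nu_i$ and type
$$\kappa_i=k_i+\lceil k_i/(N_i-1)\rceil.$$
The quotient $R=(V_1\oplus V_2)/(s_1,s_2)$ has rank three and degree $3\alpha+2$. If it is rigid, then $A=R^-$ is a line bundle of degree $\alpha$ and type $\lfloor(\kappa_1+\kappa_2)/3\rfloor$. Put $B=R^+$. For the last five types, the summands of the rigid bundles with these invariants have the following types.
$$
\begin{array}{c|ccccc}
L_1,L_2&2,1&1,2&3,4&5,5&17,18\\ \hline
V_1^+,V_1^-&2,1&1,1&2,2&3,3&9,9\\
V_2^+,V_2^-&1,1&2,1&3,2&3,3&11,10\\
A&1&1&3&4&13\\
B&2,2&2,2&3,3&4,4&13,13
\end{array}
$$

We identify two diagrams of bundles if one is obtained from the other by tensoring with a line bundle. Let $\cY$ be the stack of diagrams
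$$W_1\otimes L_1\hookleftarrow V_1\twoheadrightarrow A\twoheadleftarrow V_2\hookrightarrow W_2\otimes L_2,$$
modulo $PGL(W_2)$, with the above degrees and these five types. We require that $V_i$ be rigid and that $(W_i\otimes L_i)/V_i$ be a semistable bundle. Each type occurs: the inclusions exist by (B), and the table shows that general maps $V_i\to A$ are onto.

\begin{proposition}\label{tie}
If $\cX$ is polyhedral, then so is $\cY$.
\end{proposition}

\begin{proof}
On $\cY$, let $U$ be the kernel of $V_1\oplus V_2\to A$, and let $U_i\subset U$ be the kernel of $V_i\to A$. Let $\cZ$ parameterize in addition a semistable bundle $B$ with the above invariants and an arbitrary map $U\to B$. The bundle $U^*\otimes B$ is a quotient of $(V_1\oplus V_2)^*\otimes B$. So it is globally generated, and on $\PP^1$ its summands have degree greater than $a$. Pencils in $\Hom(U,B)$ show that $\cZ\to\cY$ is a contraction.

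If $U\to B$ is onto, normalize its kernel to be $\OO$. We get a section $(s_1,s_2)$ of $V_1\oplus V_2$. Note that $s_1$ vanishes exactly where $U_2\to B$ does, and similarly for $s_2$. By global generation, at a general point of each type $U\to B$ is onto and $s_1,s_2$ vanish nowhere. Such a point gives a point of $\cX$ of the same type. By (A), the bundles $R_i$ and $R$ are then rigid, and their filtrations recover the point of $\cZ$.

On smooth curves, three things can go wrong in codimension one: $s_1$ has a simple zero, $s_2$ has a simple zero, or $U\to B$ is a simple degeneration. By (C), these correspond to points of $\cX$ of types $(1,0)$, $(0,1)$ and $(1,1)$, respectively. Conversely, for these types the bundles $R_i^-\otimes L_i^{-1}$ are trivial on the tail, so they define $V_1$ and $V_2$ on the contracted curve. For type $(1,1)$, the quotient of the pull-back of $V_1\oplus V_2$ by the saturation of $(s_1,s_2)$ has type $1$. So its quotient $A$ also descends.

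Hence a big open substack of $\cZ$ is isomorphic to an open substack of $\cX$. Apply Lemma~\ref{descent}.
\end{proof}

Let $\cY'$ be the stack of diagrams $V_1\twoheadrightarrow A\twoheadleftarrow V_2$ with rigid $V_i$ and the last three types.

\begin{proposition}\label{forget}
If $\cY$ is polyhedral, then so is $\cY'$.
\end{proposition}

\begin{proof}
First forget $L_1$ and the inclusion of $V_1$. For type $(2,1)$, we also contract the tail, as follows. The summands of $V_1\otimes L_1^{-1}$ have types $0$ and $-1$, and $A\otimes L_1^{-1}$ has type $-1$. So the surjection between them pushes forward to a surjection of bundles. The rest of the diagram, tensored with $A^{-1}$, is trivial on the tail and descends.

This morphism is onto, since $V_1$ is rigid. Its general fiber is birational to $\PP\Hom(V_1,W_1\otimes L_1)$. Take the pencils of Lemma~\ref{pencil}, with kernels that avoid $V_1^+$ and $U_1$. After blowing up, the saturation of $V_1$ is rigid and surjects onto $A(E)$. Twist $V_2$ and $L_2$ by $\OO(E)$ as well. Up to adding $2$ to all the types, the nodal members are given by the first column of the table. So the morphism is a contraction. Now forget $L_2$ in the same way, using type $(1,2)$.
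\end{proof}

Let $\cN$ be the stack of curves with a reduced divisor $Z$ of degree $a$ in the smooth locus, a rigid bundle $V$ of rank two and odd degree $\nu_2-\nu_1-1$, and a nowhere vanishing section $\sigma$ of $V|_Z$. We allow one nodal type: two points of $Z$ lie on the tail, and both summands of $V$ have type $1$.

\begin{proposition}\label{values}
If $\cY'$ is polyhedral, then so is $\cN$.
\end{proposition}

\begin{proof}
Normalize a diagram in $\cY'$ so that $V_2^-=\OO$, and put $V=V_1^*$. Then $A$ has degree $a+1$, and $V_1\to A$ is a nowhere vanishing section $s$ of $V\otimes A$. Let $Z$ be the zero divisor of $V_2^+\to A$. It has degree $a$, and we restrict to the open substack where it is reduced and avoids the node. The map $V_2\to A$ induces a nowhere vanishing section $y$ of $A|_Z$, and is recovered from $(Z,y)$ as the fiber product $A\times_{A|_Z}\OO$. Define $\sigma$ by $s|_Z=\sigma y$. In the three types, the number of points of $Z$ on the tail, the type of $A$, and the common type of the summands of $V$ are
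$$(0,1,0),\qquad(1,1,0),\qquad(2,3,1).$$

On $\cN$, let $V_\sigma\subset V$ be the subsheaf of sections whose values on $Z$ are multiples of $\sigma$. Let $\cZ$ parameterize in addition a line bundle $A$ of degree $a+1$, of type $3$ if the curve is nodal, and an arbitrary section $s$ of $V_\sigma\otimes A$. This bundle contains $V\otimes A(-Z)$, which is rigid, globally generated, and of large degree $\nu_2-\nu_1+1$. So pencils of sections show that $\cZ\to\cN$ is a contraction.

Where $s$ vanishes nowhere as a section of $V\otimes A$, we recover a point of $\cY'$. This includes a general nodal point, which has the third type. On smooth curves, outside codimension two, $s$ has at most one zero, and it is simple. If the zero is not in $Z$, then (C) identifies these points with the first type. If the zero is $p\in Z$, write $s=(h_1,xh_2)$ in a frame that begins with $\sigma$, where $x$ is a coordinate at $p$. Along this divisor $h_1(0)=0$, and in general $h_2(0)\neq0$. So the zero scheme of $s$ is smooth of codimension two and lies on $Z$. Blowing it up puts $p$ on the tail, and (C) identifies these points with the second type.

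Hence a big open substack of $\cZ$ is isomorphic to an open substack of $\cY'$. Apply Lemma~\ref{descent}.
\end{proof}

\section{Points in the plane}

Let $X$ be the variety of tuples $(o;\ell_1,x_1,\dots,\ell_a,x_a)$, where $o$ and $x_j$ are points of $\PP^2$ and $\ell_j$ is a line through both. It is a tower of $\PP^1$-bundles over $\PP^2$, and $G=PGL_3\times S_a$ acts on it. The fiber of $X\to(\PP^2)^a$ over distinct points $x_1,\dots,x_a$ is the blow-up of $\PP^2$ at those points. Let $H$ and $H_j$ be the classes of a line pulled back by $o$ and $x_j$, and let $D_j$ be the divisor $o=x_j$. These $2a+1$ classes are a basis of $\Pic(X)_\QQ$. For $t,c\in\QQ$, put
$$L_{t,c}=H-t\sum D_j+c\sum H_j.$$

For an object of $\cN$, the ruled surface of lines in $V$ is $\mathbb F_1$, or the pull-back of $\mathbb F_1$ under the contraction of the tail. Contract the negative section to a point $o\in\PP^2$. The fibers over $Z$ become lines $\ell_j$ through $o$, and $\sigma$ gives points $x_j\in\ell_j$. This defines a morphism $\cN\to[X/G]$. We also write $L_{t,c}$ for the pull-back to $\cN$.

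\begin{proposition}\label{irrational}
(i) If $0<t<1/\sqrt a$, then $L_{t,c}\in\Eff(\cN)$ for some $c$.

(ii) If $L_{t,c}\in\Psh(\cN)$, then $t\leq1/\sqrt a$.

In particular, $\cN$ is not polyhedral.
\end{proposition}

\begin{proof}
For (i), counting conditions shows that a multiple of $H-t\sum D_j$ is effective on the fibers of $X\to(\PP^2)^a$. The group $G$ acts generically freely on $(\PP^2)^a$, so the generic fiber descends to the field of invariants. Choose an effective divisor in this multiple over that field. Its closure in $X$ is a $G$-invariant effective divisor, whose class is a positive multiple of $L_{t,c}$ for some $c$.

For (ii), let $X^\circ\subset X$ be the open set where at most one pair of the lines $\ell_j$ coincide. The pencils of lines through $o$ form a family of smooth curves over $X^\circ$, with $a$ sections $p_j=[\ell_j]$. Blow up the loci where two sections cross. Twist the tautological bundle of rank two by a power of the relative $\OO(1)$ and by the exceptional divisor, so that it has the degree and type required in $\cN$. Call the result $V$. The point $x_j$ gives a line subbundle $M_j\subset p_j^*V$. Let $T\to X^\circ$ be the torus bundle of tuples of nonzero vectors $\sigma_j\in M_j$. We have a dominant morphism $T\to\cN$. Therefore, the pull-back of a multiple of $L_{t,c}$ to $T$ has a metric with psh weights. It is invariant under the diagonal $\mathbb C^*$, which acts through automorphisms of $V$.

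Let $S$ be a very general fiber of $X\to(\PP^2)^a$. Then $S\setminus X^\circ$ is finite. By Theorem~\ref{Nagata}, $H-\tau\sum D_j$ is ample on $S$ for rational $0<\tau<1/\sqrt a$. Choose a smooth complete curve $\Gamma\subset S\cap X^\circ$ in a multiple of this class. We can choose $S$ and $\Gamma$ so that the weight is finite at some point $\xi\in T|_\Gamma$.

By symmetry, the $M_j$ all have the same degree on $\Gamma$. So $M_j\otimes M_1^{-1}$ has a flat unitary metric on $\Gamma$, which we scale so that $|\sigma_j/\sigma_1|=1$ at $\xi$. Over each point of $\Gamma$, take the maximum of the weight on the compact torus $\{|\sigma_j/\sigma_1|=1\text{ for all }j\}$ in $T/\mathbb C^*$. In flat local frames, this is the supremum of an upper semicontinuous family of subharmonic functions with compact parameter space. So it is subharmonic, and it is not identically $-\infty$. It defines a semipositive metric on a multiple of $L_{t,c}|_\Gamma$. Hence $L_{t,c}\cdot\Gamma\geq0$, that is, $1-at\tau\geq0$. Letting $\tau\to1/\sqrt a$ proves (ii).

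If $\cN$ were polyhedral, there would be a rational polyhedron in the $(t,c)$-plane on which the supremum of $t$ is $1/\sqrt a$. This is impossible, since $a$ is not a square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
By Propositions~\ref{pair}--\ref{values} and \ref{irrational}, the stack $\cM_{53}(1,d)$ with types $I$ is not polyhedral. It is open in $\Kon{52}{d}$. By Lemma~\ref{descent} (i), $\PEff_{d,52}$ is not rational polyhedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
All the steps above are equivariant for $PGL(W_1)$, and $W_1$ is forgotten in Proposition~\ref{forget}. So the same proof shows that $\cG_{53}(n)$ with types $I$ is not polyhedral for
$$n\equiv616850721\pmod{823919616}.$$
The modulus equals $2^{10}\cdot3^2\cdot13^2\cdot23^2$. Put $N=r+1$ and $q=53$. Since $2862=2\cdot3^3\cdot53$, the hypothesis on $N$ allows us to impose in addition that $N$ divide $2862n+2755$. For large such $n$, now put
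$$e=\frac{2862n+2755}{N},\quad f=53n+51-e,\quad F=f+n+1,\quad d=(N-1)F+N-54.$$
These degrees $d$ form an arithmetic progression, and $e,f,F,n$ satisfy the equations of Proposition~\ref{split}.

As $k$ runs through the multiples of $53$, the number $l$ in that proposition starts at $0$, increases by at most one at each step, and tends to infinity. So every $l\in I$ comes from an admissible type $k$. Suppose that $\PEff_{d,r}$ is rational polyhedral. By Proposition~\ref{syz}, $\cM_N(53,F)$ is polyhedral with types $1$, $2$ and these $k$. By Proposition~\ref{split}, so is $\cM_N(53,f)\times_C\cG_{53}(n)$, with a list of types whose second entries form $I$.

The projection to $\cG_{53}(n)$ is onto. Its general fiber is an open subset of a Grassmannian whose complement has codimension $N-53\geq2$, so general lines lie in it. Hence the projection is a contraction, and $\cG_{53}(n)$ is polyhedral. This is a contradiction.
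\end{proof}

\begin{proof}[Proof of Corollary~\ref{MDS}]
Projection to a linear subspace $\PP^{52}\subset\PP^r$ defines a retraction from a big open subset of $\Kon{r}{d}$ onto $\Kon{52}{d}$. It identifies the rational Picard groups, so every section of a line bundle on the smaller space extends to the larger one. If the Cox ring of $\Kon{r}{d}$ were finitely generated, then so would be that of $\Kon{52}{d}$. Its degrees would then span a rational polyhedral cone, contradicting Theorem~\ref{main} (i).
\end{proof}

Proposition~\ref{split} needs a target of dimension at least six, so the method does not reach plane curves or space curves. It also does not exclude a cone with finitely many extremal rays, some of them irrational.

\begin{question}
Are $\PEff_{d,2}$ and $\PEff_{d,3}$ rational polyhedral for all $d$? Do the cones in Theorem~\ref{main} have infinitely many extremal rays?
\end{question}

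\end{document}
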